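\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Dom}{\mathsf D}
\newcommand{\T}{\mathcal T}

\title[Maximal regularity via It\^o's formula]
{Maximal regularity on mixed-norm sequence spaces via It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lorist, van Neerven, Veraar and Weis recently determined all exponents $p,q,r$ for which a dyadic diagonal multiplier on $\ell^q(\ell^r)$ has stochastic maximal $L^p$-regularity. As a consequence, they showed that a bounded $H^\infty$-calculus does not imply this property on UMD spaces of type $2$. We give a short, self-contained proof of their classification. The positive part follows from It\^o's formula in finite dimensions and a one-variable integral inequality, with no use of singular integrals, maximal functions or the It\^o isomorphism. Both negative cases follow from a single estimate for the response to a short pulse. The deterministic classification is obtained at the same time.
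\end{abstract}

\maketitle

\section{Introduction}

Maximal regularity estimates measure how much smoothness the solution of a parabolic equation gains over its data. For the equations
\[
 u'+Au=f \qquad\text{and}\qquad \dd U+AU\dd t=G\dd W
\]
on a Banach space $X$, with zero initial values, they take the form
\[
 \|Au\|_{L^p(I;X)}\le C\|f\|_{L^p(I;X)},\qquad
 \|A^{1/2}U\|_{L^p(\Omega\times I;X)}\le C\|G\|_{L^p(\Omega\times I;X)}.
\]
The standard criteria for these estimates carry assumptions on $X$. The deterministic criterion of \cite{Weis}, in terms of $R$-sectoriality, requires the UMD property. The stochastic criterion of \cite{NVW-SMR,NVW-survey}, in terms of the $H^\infty$-calculus, requires in addition type $2$ and the $R$-boundedness of certain stochastic convolutions. The last requirement fails on $\ell^2(\ell^4)$ by \cite{NVW-Rbounded}.

Lorist, van Neerven, Veraar and Weis \cite{LNVW} showed that the conclusions themselves can fail without these assumptions. They consider the operator
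\[
 (Ax)_{m,n}=2^nx_{m,n}\qquad\text{on}\qquad X_{q,r}=\ell^q(\ell^r).
\]
Their main classification \cite[Theorem 3.7]{LNVW} says that, for $p,q,r\in[2,\infty)$, this operator has stochastic maximal $L^p$-regularity precisely when
\begin{equation}\label{eq:range}
 \bigl[\,p>2\ \text{ and }\ (q>2\ \text{ or }\ r=2)\,\bigr]
 \qquad\text{or}\qquad p=q=r=2.
\end{equation}
Their proof passes to a deterministic problem on $X_{q/2,r/2}$ by the It\^o isomorphism in UMD function spaces. That problem is then solved with the Calder\'on--Zygmund extrapolation theorem for maximal regularity \cite[Theorem 17.2.31]{HNVW3}, a comparison of finite and infinite time intervals, a known $L^1$-counterexample, and a new counterexample on $\ell^1(\ell^r)$.

The aim of this paper is to prove the classification with nothing beyond calculus and finite-dimensional stochastic calculus. We establish the cycle
\[
\begin{aligned}
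 \eqref{eq:range}
 &\ \Longrightarrow\ \text{stochastic maximal $L^p$-regularity on $X_{q,r}$}\\
 &\ \Longrightarrow\ \text{maximal $L^{p/2}$-regularity on $X_{q/2,r/2}$}
 \ \Longrightarrow\ \eqref{eq:range};
\end{aligned}
\]
see Theorem \ref{thm:main}. This also recovers the deterministic classification and the concavification principle \cite[Corollary 3.5 and Proposition 3.6]{LNVW}. The further results of \cite{LNVW}, on the spaces $X(\ell^2)$ and on condition $(S_p)$, are not treated here.

The new ingredient is in the first implication. We apply It\^o's formula to
\[
 L(x)=\int_0^\infty\|e^{-tA}x\|^p\dd t,
\]
so that everything depends on one bound for the second derivative of $L$. For scalars and $p=2$ this bound is an identity. It passes to $\ell^p$-sums by H\"older's inequality, and it passes from any exponent to any exponent greater than $2$ by an explicit integration. The last step, Lemma \ref{lem:exponent}, takes the place of Calder\'on--Zygmund theory. It also explains the shape of \eqref{eq:range}: along the chain
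\[
 2\ \to\ r\ \to\ q\ \to\ p,
\]
the exponent may change freely, except that it may not return to $2$.

Several ideas come from earlier work. The functional $L$ is the Lyapunov functional of the Datko--Pazy theorem \cite{Datko,Pazy}. It\^o's formula for powers of the norm is a familiar route to maximal inequalities for stochastic convolutions \cite{Tubaro,BP,NZ}. The integration in Lemma \ref{lem:exponent} is a continuous form of the Abel--Dini theorem on series. Alternating $\ell^p$-sums with changes of exponent follows the pattern of \cite[Proposition 3.3]{LNVW}, and the link with a deterministic problem goes back to \cite{NVW-SMR}. The test function on $\ell^1(\ell^r)$ is that of \cite[Proposition 3.4]{LNVW}. We estimate it differently, by integrating in time before summing over the rows. The same estimate then yields the known failure of maximal $L^1$-regularity, for which see \cite{KP} and \cite[Example 17.4.7]{HNVW3}.

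\medskip

Section \ref{sec:prelim} writes both regularity properties in coordinates. Section \ref{sec:energy} contains the finite-dimensional estimate. In Section \ref{sec:class} we prove the three implications, deduce the counterexamples, and extend the classification to iterated sequence spaces.

\section{Preliminaries}\label{sec:prelim}

Scalars are complex, and $I$ stands for $\R_+=(0,\infty)$ or for $(0,T)$ with $0<T<\infty$. Functions on $I$ are extended by zero. For $q,r\in[1,\infty)$ and an array $x=(x_{m,n})_{m,n\ge1}$ we put
\[
 \|x\|_{X_{q,r}}:=\Bigl(\sum_{m\ge1}\Bigl(\sum_{n\ge1}|x_{m,n}|^r\Bigr)^{q/r}\Bigr)^{1/q}\in[0,\infty].
\]
The space $X_{q,r}$ consists of the arrays of finite norm, and its unit vectors are denoted by $e_{m,n}$. Moduli, powers and inequalities of arrays are understood coordinatewise. The operator $A$ multiplies $x_{m,n}$ by $2^n$ and has its maximal domain. Likewise, $A^{1/2}$ multiplies $x_{m,n}$ by $2^{n/2}$ on its maximal domain.

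\subsection{Deterministic maximal regularity}
Put $k_n(t):=2^ne^{-2^nt}\1_{(0,\infty)}(t)$ and
\[
 (\T f)_{m,n}(t):=\int_0^tk_n(t-s)f_{m,n}(s)\dd s.
\]
The mild solution $u(t)=\int_0^te^{-(t-s)A}f(s)\dd s$ belongs to $\Dom(A)$ exactly when $\T f(t)$ has finite norm, and then $Au(t)=\T f(t)$. Thus, for $p\in[1,\infty]$, \emph{maximal $L^p$-regularity on $I$} of the operator $A$ on $X=X_{q,r}$ means that
\begin{equation}\label{eq:MR}
 \|\T f\|_{L^p(I;X)}\le C\|f\|_{L^p(I;X)},\qquad f\in L^p(I;X).
\end{equation}

\subsection{Stochastic maximal regularity}
Let $p,q,r\in[2,\infty)$, let $X=X_{q,r}$, and let $W$ be a real Brownian motion on a filtered probability space $\Omega$. For a progressively measurable $G\in L^p(\Omega\times I;X)$ we define, by scalar It\^o integrals,
\[
 (V_G)_{m,n}(t):=\int_0^t2^{n/2}e^{-2^n(t-s)}G_{m,n}(s)\dd W(s).
\]
The mild solution $U(t)=\int_0^te^{-(t-s)A}G(s)\dd W(s)$ belongs to $\Dom(A^{1/2})$ exactly when $V_G(t)$ has finite norm, and then $A^{1/2}U(t)=V_G(t)$. Thus \emph{stochastic maximal $L^p$-regularity on $I$} means that, for all such $G$,
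\begin{equation}\label{eq:SMR}
 \|V_G\|_{L^p(\Omega\times I;X)}\le C\|G\|_{L^p(\Omega\times I;X)}.
\end{equation}

We use two facts from stochastic calculus. The first is It\^o's formula: if $L\in C^2(\R^d)$ and $\dd V=b\dd t+g\dd W$ in $\R^d$, then
\[
 \dd L(V)=\bigl(DL(V)b+\tfrac12D^2L(V)(g,g)\bigr)\dd t+DL(V)g\dd W.
\]
The second is that, for a real deterministic $g\in L^2(0,t)$, the integral $\int_0^tg\dd W$ is centred Gaussian with variance $\int_0^tg^2\dd s$.

\section{An energy estimate in finite dimensions}\label{sec:energy}

In this section we isolate an inequality which implies stochastic maximal regularity, and we prove two permanence properties for it.

\subsection{Definition and the use of It\^o's formula}
A \emph{diagonal pair} $(Z,B)$ consists of a space $Z=\C^d$, normed so that $|x|\le|y|$ implies $\|x\|\le\|y\|$, and a diagonal matrix $B$ with strictly positive diagonal entries. The operators $e^{-tB}$, $t\ge0$, are then injective contractions which decay exponentially. Derivatives on $Z$ are taken in the real sense. If $\|\cdot\|^p$ is of class $C^2$, we write
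\[
 H_p(x,y):=\frac{{\rm d}^2}{{\rm d}\varepsilon^2}\Big|_{\varepsilon=0}\|x+\varepsilon y\|^p .
\]
This is non-negative by convexity, and homogeneous of degree $p-2$ in $x$ and of degree $2$ in $y$. We use the convention $0^0=1$.

\begin{definition}
Let $p\in[2,\infty)$ and $K>0$. A diagonal pair $(Z,B)$ satisfies condition $(E_p)$ with constant $K$ if $\|\cdot\|^p\in C^2(Z)$ and
\[
 \int_0^\infty H_p\bigl(e^{-tB}x,B^{1/2}e^{-tB}y\bigr)\dd t\le K\|x\|^{p-2}\|y\|^2,\qquad x,y\in Z.
\]
\end{definition}

For every $\lambda>0$, the pair $(\C,\lambda)$ satisfies $(E_2)$ with constant $1$, because
\begin{equation}\label{eq:scalar}
 \int_0^\infty2\lambda e^{-2\lambda t}|y|^2\dd t=|y|^2.
\end{equation}

\begin{lemma}\label{lem:ito}
Let $(Z,B)$ satisfy $(E_p)$ with constant $K$, and let $G\in L^p(\Omega\times\R_+;Z)$ be progressively measurable. Then $V(t):=\int_0^tB^{1/2}e^{-(t-s)B}G(s)\dd W(s)$ satisfies
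\[
 \|V\|_{L^p(\Omega\times\R_+;Z)}\le(K/2)^{1/2}\|G\|_{L^p(\Omega\times\R_+;Z)}.
\]
\end{lemma}

\begin{proof}
Put $L(x):=\int_0^\infty\|e^{-tB}x\|^p\dd t$. By exponential decay we may differentiate twice under the integral, so $L\in C^2(Z)$. We have
\[
 DL(x)Bx=\|x\|^p,\qquad D^2L(x)(B^{1/2}y,B^{1/2}y)\le K\|x\|^{p-2}\|y\|^2.
\]
The identity follows by differentiating $L(e^{-sB}x)=\int_s^\infty\|e^{-tB}x\|^p\dd t$ at $s=0$, and the inequality is $(E_p)$.

The process $V$ is continuous and solves $\dd V=-BV\dd t+B^{1/2}G\dd W$ with $V(0)=0$. Let $\sigma_j:=j\wedge\inf\{t:\|V(t)\|\ge j\}$ and $a_j:=(\E\int_0^{\sigma_j}\|V\|^p\dd t)^{1/p}<\infty$. Since $V$ is bounded up to time $\sigma_j$, the stochastic integral in It\^o's formula for $L(V(\sigma_j))$ has mean zero. Hence, by H\"older's inequality,
\[
 0\le\E L(V(\sigma_j))
 \le-a_j^p+\frac K2\,\E\int_0^{\sigma_j}\|V\|^{p-2}\|G\|^2\dd t
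 \le-a_j^p+\frac K2\,a_j^{p-2}\|G\|_{L^p}^2.
\]
It follows that $a_j^2\le\frac K2\|G\|_{L^p}^2$. Now let $j\to\infty$.
\end{proof}

\subsection{Direct sums and change of exponent}

\begin{lemma}\label{lem:sum}
If $(Z_1,B_1),\dots,(Z_N,B_N)$ satisfy $(E_p)$ with constant $K$, then so does the $\ell^p$-sum of the spaces $Z_j$ with the operator $B_1\oplus\dots\oplus B_N$.
\end{lemma}

\begin{proof}
As $\|x\|^p=\sum_j\|x_j\|^p$, the integral in $(E_p)$ is the sum of the integrals for the summands. It is therefore at most $K\sum_j\|x_j\|^{p-2}\|y_j\|^2\le K\|x\|^{p-2}\|y\|^2$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:exponent}
Let $q\in[2,\infty)$ and $p\in(2,\infty)$. If $(Z,B)$ satisfies $(E_q)$ with constant $K$, then it satisfies $(E_p)$ with constant
\[
 \frac{p(p-1)}{q}\max\Bigl\{1,\frac{q-2}{p-2}\Bigr\}K.
\]
\end{lemma}

\begin{proof}
The norm is of class $C^2$ away from the origin, and hence so is $\|\cdot\|^p$. Being homogeneous of degree $p>2$, this function is of class $C^2$ on all of $Z$, with $H_p(0,\cdot)=0$. We may therefore assume that $x,y\ne0$.

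The function $\nu(\varepsilon):=\|x+\varepsilon y\|$ is convex. At $\varepsilon=0$ we have
\[
 H_p(x,y)=p\nu^{p-2}\bigl((p-1)(\nu')^2+\nu\nu''\bigr),
\]
and the same formula holds with $q$ in place of $p$. Both terms in the bracket are non-negative, so
\begin{equation}\label{eq:compare}
 H_p(x,y)\le\frac{p(p-1)}q\,\|x\|^{p-q}H_q(x,y).
\end{equation}

By homogeneity we may take $\|x\|=1$ and $K\|y\|^2=1$. Put
\[
 \rho(t):=\|e^{-tB}x\|,\qquad
 h(t):=H_q\bigl(e^{-tB}x,B^{1/2}e^{-tB}y\bigr),\qquad
 F(t):=\int_t^\infty h(s)\dd s.
\]
Then $0<\rho\le1$. Condition $(E_q)$, applied to the vectors $e^{-tB}x$ and $e^{-tB}y$, gives
\begin{equation}\label{eq:tail}
 F(t)\le\rho(t)^{q-2}\le1,\qquad t\ge0.
\end{equation}
In view of \eqref{eq:compare}, it remains to bound $\int_0^\infty\rho^{p-q}h\dd t$. If $p\ge q$, this is at most $F(0)\le1$. If $p<q$, put $\theta:=\frac{p-2}{q-2}\in(0,1)$. By \eqref{eq:tail} we have $\rho^{p-q}=(\rho^{q-2})^{\theta-1}\le F^{\theta-1}$ where $F>0$, while $h=-F'$ vanishes where $F=0$. Therefore
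\[
 \int_0^\infty\rho^{p-q}h\dd t\le\int_{\{F>0\}}F^{\theta-1}(-F')\dd t=\frac{F(0)^\theta}{\theta}\le\frac{q-2}{p-2}.\qedhere
\]
\end{proof}

\section{The classification on mixed-norm sequence spaces}\label{sec:class}

We now prove the three implications of the cycle. It is convenient to note that, for $p,q,r\in[2,\infty)$, condition \eqref{eq:range} is equivalent to
\begin{equation}\label{eq:chain}
 (q>2\ \text{ or }\ q=r)\qquad\text{and}\qquad(p>2\ \text{ or }\ p=q).
\end{equation}
It thus fails exactly when $q=2<r$ or $p=2<q$.

\subsection{Stochastic maximal regularity}

\begin{proposition}\label{prop:positive}
If $p,q,r\in[2,\infty)$ satisfy \eqref{eq:chain}, then $A$ has stochastic maximal $L^p$-regularity on $I$ as an operator on $X_{q,r}$.
\end{proposition}

\begin{proof}
Fix $N\ge1$ and restrict $A$ to the coordinates $m,n\le N$. Starting from \eqref{eq:scalar}, we obtain in turn
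\[
\begin{aligned}
 (E_2)\text{ on }\C
 &\ \Longrightarrow\ (E_r)\text{ on }\C
 \ \Longrightarrow\ (E_r)\text{ on }\ell^r_N
 \ \Longrightarrow\ (E_q)\text{ on }\ell^r_N\\
 &\ \Longrightarrow\ (E_q)\text{ on }\ell^q_N(\ell^r_N)
 \ \Longrightarrow\ (E_p)\text{ on }\ell^q_N(\ell^r_N).
\end{aligned}
\]
The second and fourth steps are Lemma \ref{lem:sum}. In each of the other steps, by \eqref{eq:chain}, either the exponent does not change or Lemma \ref{lem:exponent} applies. The final constant depends only on $p,q,r$. Lemma \ref{lem:ito} now gives \eqref{eq:SMR} for the truncated arrays, uniformly in $N$, and monotone convergence removes the truncation.
\end{proof}

\subsection{From stochastic to deterministic maximal regularity}
For this direction we only need Minkowski's inequality.

\begin{proposition}\label{prop:transfer}
Let $p,q,r\in[2,\infty)$. If $A$ has stochastic maximal $L^p$-regularity on $I$ as an operator on $X:=X_{q,r}$, then it has maximal $L^{p/2}$-regularity on $I$ as an operator on $Y:=X_{q/2,r/2}$.
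\end{proposition}

\begin{proof}
Note that $\|y\|_Y=\||y|^{1/2}\|_X^2$. Given $f\in L^{p/2}(I;Y)$, put $G(s):=|f(2s)|^{1/2}$. Then $(V_G)_{m,n}(t)$ is a real centred Gaussian variable with variance $\frac12(\T|f|)_{m,n}(2t)$, so that
\[
 |\T f(2t)|^{1/2}\le\bigl((\T|f|)(2t)\bigr)^{1/2}=\sqrt\pi\,\E|V_G(t)|
\]
coordinatewise. By the inequalities of Minkowski and Jensen,
\[
 \|\T f(2t)\|_Y^{p/2}\le\pi^{p/2}\,\E\|V_G(t)\|_X^p.
\]
Integrating over $t\in I$ and using \eqref{eq:SMR}, we find $\|\T f\|_{L^{p/2}(2I;Y)}\le\pi C^2\|f\|_{L^{p/2}(I;Y)}$. This suffices, since $I\subseteq2I$.
\end{proof}

\subsection{Failure of deterministic maximal regularity}
Both excluded cases have the same cause: a short pulse is felt on $N$ disjoint time scales, and each scale contributes the same amount to the $L^1$-norm.

\begin{proposition}\label{prop:negative}
Let $p\in[1,\infty]$ and $q,r\in[1,\infty)$. If $p=1<q$ or $q=1<r$, then the operator $A$ on $X:=X_{q,r}$ fails maximal $L^p$-regularity on $I$.
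\end{proposition}

\begin{proof}
Fix $\tau>0$ with $(0,2\tau)\subseteq I$ and put $c:=\tau e^{-2\tau}$. For $N\ge1$ let $\delta:=2^{-N}\tau$ and
\[
 g:=\max_{1\le n\le N}k_n*\1_{(0,\delta)}.
\]
For $1\le n\le N$ and $t\in(2^{-n}\tau,2^{1-n}\tau)$ we have $t>\delta$, and hence $g(t)\ge\delta k_n(t)\ge\delta2^ne^{-2\tau}$. Summing over these $N$ disjoint intervals gives
\begin{equation}\label{eq:pulse}
 \int_0^\tau g(t)\dd t\ge cN\delta.
\end{equation}
Suppose now that \eqref{eq:MR} holds.

If $p=1<q$, take $f:=\1_{(0,\delta)}\sum_{n=1}^Ne_{n,n}$. Then $\|\T f(t)\|_X\ge g(t)$ and $\|f\|_{L^1(I;X)}=\delta N^{1/q}$. By \eqref{eq:pulse} we get $cN\le CN^{1/q}$, which is false for large $N$.

If $q=1<r$, place consecutive pulses in different rows:
\[
 f:=\sum_{m=1}^{2^N}\1_{((m-1)\delta,m\delta)}\sum_{n=1}^Ne_{m,n}.
\]
Then $\|\T f(t)\|_X\ge\sum_{m=1}^{2^N}g(t-(m-1)\delta)$ and $\|f\|_{L^p(I;X)}=\tau^{1/p}N^{1/r}$. By \eqref{eq:pulse} and H\"older's inequality,
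\[
 cN\tau=2^NcN\delta\le\int_0^{2\tau}\|\T f(t)\|_X\dd t\le2\tau CN^{1/r},
\]
which is again false for large $N$.
\end{proof}

The three propositions together give the classification of \cite{LNVW}.

\begin{theorem}\label{thm:main}
Let $p,q,r\in[2,\infty)$, and let $I$ be $\R_+$ or $(0,T)$. The following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item\label{it:1} on $X_{q,r}$, the operator $A$ has stochastic maximal $L^p$-regularity on $I$;
\item\label{it:2} on $X_{q/2,r/2}$, the operator $A$ has maximal $L^{p/2}$-regularity on $I$;
\item\label{it:3} either $p=q=r=2$, or $p>2$ and at least one of $q>2$ and $r=2$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:positive} gives \ref{it:3}$\Rightarrow$\ref{it:1}, and Proposition \ref{prop:transfer} gives \ref{it:1}$\Rightarrow$\ref{it:2}. If \ref{it:3} fails, then $p=2<q$ or $q=2<r$. Proposition \ref{prop:negative}, with the exponents $p/2$, $q/2$, $r/2$, then shows that \ref{it:2} fails.
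\end{proof}

The two counterexamples follow as in \cite{LNVW}.

\begin{corollary}\label{cor:examples}
The operator $A$ has a bounded $H^\infty$-calculus of angle $0$ on every $X_{q,r}$. Nevertheless:
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item for $r\in(2,\infty)$, the space $\ell^2(\ell^r)$ is UMD and has type $2$, and on it $A$ has stochastic maximal $L^p$-regularity for no $p\in[2,\infty)$;
\item for $r\in(1,\infty)$, the operator $A$ on $\ell^1(\ell^r)$ is $R$-sectorial of angle $0$ and has maximal $L^p$-regularity for no $p\in[1,\infty]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The operator $\varphi(A)$ multiplies $x_{m,n}$ by $\varphi(2^n)$, so its norm is at most $\|\varphi\|_\infty$. For the UMD and type $2$ properties of $\ell^2(\ell^r)$, see \cite[Section 4.2]{HNVW1} and \cite[Section 7.1]{HNVW2}. In $\ell^1(\ell^r)$, the norm of a Rademacher sum $\sum_j\varepsilon_jx_j$ is comparable to $\|(\sum_j|x_j|^2)^{1/2}\|$ by the Khintchine--Maurey inequality \cite[Theorem 7.2.13]{HNVW2}. Uniformly bounded families of multipliers are therefore $R$-bounded, which gives $R$-sectoriality. The negative assertions are contained in Theorem \ref{thm:main} and Proposition \ref{prop:negative}.
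\end{proof}

\subsection{An extension to iterated spaces}
The argument is not tied to two levels of summation. Let $q_1,\dots,q_d\in[2,\infty)$, put $X:=\ell^{q_1}(\cdots(\ell^{q_d}))$, and let $A$ multiply the coordinate with index $(n_1,\dots,n_d)$ by $2^{n_d}$.

\begin{proposition}
Let $q_0:=p\in[2,\infty)$. The operator $A$ on $X$ has stochastic maximal $L^p$-regularity on $I$ if and only if there is no $j\in\{0,\dots,d-1\}$ with $q_j=2<q_{j+1}$. In that case every diagonal operator on $X$ with strictly positive entries has this property, with a constant depending only on $q_0,\dots,q_d$.
\end{proposition}

\begin{proof}
If there is no such $j$, repeat the proof of Proposition \ref{prop:positive} along the chain $2\to q_d\to\dots\to q_0$. The constant in \eqref{eq:scalar} does not depend on $\lambda$, so the diagonal entries play no role.

Suppose that $q_j=2<q_{j+1}$ with $j\ge1$. The unit vectors with indices $(1,\dots,1,m,n,\dots,n)$, where $m$ is in position $j$, span an isometric copy of $X_{2,q_{j+1}}$ on which $A$ acts as before. Theorem \ref{thm:main} then excludes stochastic maximal $L^p$-regularity. If $j=0$, the unit vectors with indices $(n,\dots,n)$ span a copy of $\overline{\operatorname{span}}\{e_{n,n}:n\ge1\}\subseteq X_{q_1,2}$. The first test function in Proposition \ref{prop:negative}, and the integrand built from it in Proposition \ref{prop:transfer}, use only these coordinates. The same contradiction results.
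\end{proof}

\section*{AI disclosure statement}

This paper, including its proofs, was written by an AI system.

\end{document}
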